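# Heights and scaling limits of random trees: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse to the invariance principles of Aldous, Duquesne and Kortchemski. A critical Galton–Watson tree, conditioned on its size or on its number of vertices with degree in an arbitrary set, has a non-degenerate Gromov–Hausdorff scaling limit if and only if its offspring law is attracted to a stable law of index in $(1,2]$. For uniform trees with prescribed degrees, we determine the height for every degree sequence, up to an additive error of the order of the depth of a typical leaf. We also give a necessary and sufficient condition for Gromov–Hausdorff tightness and for convergence of the contour function. The proofs rest on an exact description of repeated leaf removal as the iteration of one monotone random map.

## 1. Results

Trees are finite, rooted and plane. The degree of a vertex is its number of children. We write $|v|$ for the depth of $v$, $v\wedge w$ for the last common ancestor, $|T|$ for the size and $H=H(T)$ for the height. The contour function $\mathcal C_T$ is parametrised by $[0,1]$. The space $T/a$ is $T$ with graph distances divided by $a$. GH denotes the pointed Gromov–Hausdorff topology on compact spaces. GHP is its measured version, with the uniform measure on vertices.

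### 1.1 Conditioned Galton–Watson trees

Let $\mu$ be an offspring law with mean $1$ and $\mu(1)<1$. Let $A\subset\{0,1,2,\dots\}$ satisfy $\mu(A)>0$, and let $\zeta_A$ count the vertices with degree in $A$. Let $T_n$ be a $\mu$-Galton–Watson tree conditioned on $\zeta_A=n$. Limits are taken along those $n$ for which this event has positive probability.

For $A=\mathbb N$, scaling limits were obtained by Aldous [4] in the finite variance case and by Duquesne [10] in stable domains of attraction. Kortchemski [16] and Rizzolo [20] treated other sets $A$. In infinite variance, [16, Theorem 8.1] requires $A$ to be finite or cofinite.

All these results assume that $\mu$ lies in a stable domain of attraction. Kortchemski and Richier [18], who study the Cauchy case, describe as folklore the absence of scaling limits of contour functions outside this class. I know of no earlier proof for general critical $\mu$. We prove it for the weaker GH topology, and we remove the restriction on $A$.

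**Theorem 1.** *The following are equivalent.*

*(a) For some $a_n>0$, the spaces $T_n/a_n$ converge in law for GH to a compact space that is almost surely not a point.*

*(b) $\mu$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$.*

*Under (b), let $\xi_i$ be i.i.d. with law $\mu$. Choose $b_n$ so that $(\xi_1+\dots+\xi_n-n)/b_n\Rightarrow X_1$, where $\mathbb Ee^{-\lambda X_1}=e^{\lambda^\alpha}$. Then, with $m=\lfloor n/\mu(A)\rfloor$,*
$$\frac{b_m}{m}\,\mathcal C_{T_n}\Rightarrow H^{\rm exc}\quad\text{in }C[0,1],$$
*where $H^{\rm exc}$ is the normalised excursion of the $\alpha$-stable height process.*

Thus the only possible limits in (a) are constant multiples of stable trees, the Brownian tree included. We do not address joint convergence with the Łukasiewicz path.

### 1.2 Trees with prescribed degrees

Let $d=(d_1,\dots,d_n)$, $n\ge2$, be non-negative integers with sum $n-1$. Let $T_d$ be uniform among trees with this multiset of degrees. Any Galton–Watson tree conditioned on a property of its multiset of degrees is a mixture of such trees. Put
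$$\sigma^2=\sum_i(d_i-1)^2=1+\sum_i d_i(d_i-1),\qquad \tau=\frac n\sigma .$$
For $0\le z\le n$, with the convention $0^0=1$, define
$$G(z)=\sum_i\Big(1-(1-z/n)^{d_i}\Big),\qquad z_0=n,\quad z_{k+1}=G(z_k),$$
$$h(d)=\min_{k\ge0}\,(k+z_k).$$
So $z_k/n$ is the probability that a branching process with the empirical offspring law survives to generation $k$.

**Theorem 2.** *There are universal constants $c,C>0$ such that, for every $d$ and every $x>0$,*
$$\mathbb P\big(|H(T_d)-h(d)|\ge x\tau\big)\le Ce^{-cx},\qquad c\,h(d)\le \mathbb EH(T_d)\le C\,h(d).$$

In particular $H/h(d)\to1$ in probability whenever $h(d)/\tau\to\infty$. If some degree is of order $n$, then $H-h(d)$ is tight. The error $\tau$ cannot be reduced in general, because $H/\tau$ has a non-constant limit in Aldous's regime.

The best previous general estimates are upper bounds, due to Addario-Berry and Donderwinkel [2], Blanc-Renaudie [5], and Donderwinkel and Khanfir [9]. Laws of large numbers were known for particular offspring laws under local regularity assumptions [3, 17]. Blanc-Renaudie conjectured that his bound is optimal up to constants and additive logarithmic terms. Remark 7 confirms this for the order of the height.

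For the next theorem, consider any sequence of degree sequences and scales $a\to\infty$. We suppress the index of the sequence.

**Theorem 3.**

*(i) The spaces $T_d/a$ are tight for GH if and only if*
$$\limsup\ z_{\lfloor\varepsilon a\rfloor}/a<\infty\quad\text{for every }\varepsilon>0.\tag{$\star$}$$

*(ii) Under $(\star)$ we have $\tau=O(a)$. If moreover $\tau=o(a)$, then $H/a\to0$ in probability.*

*(iii) Order the degrees decreasingly. Suppose that $\sigma,\tau\to\infty$ and $d_i/\sigma\to\theta_i$ for each $i\ge1$. Then each of the following is equivalent to $(\star)$ with $a=\tau$:*

- *$\mathcal C_{T_d}/\tau$ converges in law in $C[0,1]$;*
- *$T_d/\tau$ converges in law for GHP;*
- *$T_d/\tau$ converges in law for GH.*

*The limit laws depend only on $(\theta_i)$.*

Convergence of the ratios $d_i/\sigma$ always holds along a subsequence. Broutin and Marckert [6] proved contour convergence in a finite variance regime. The most general previous result is Blanc-Renaudie's [5], which gives GHP convergence to inhomogeneous continuum random trees under a sufficient integral condition. That condition is not necessary (Remark 8). Condition $(\star)$ is a fixed-degree analogue of the extinction condition of Duquesne and Le Gall [11].

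**Origins of the tools.** Section 2 uses a Prüfer-type code. Codes that delete leaves in rounds go back to Neville [19], and Deo and Micikevičius [8] used one to compute diameters. Leaf erasure as a test of compactness comes from Evans, Pitman and Winter [12]. Recovering a contour function from sampled leaves is Aldous's idea [4].

## 2. Deleting leaves

Fix $d$. Label the vertices $1,\dots,n$, and let vertex $i$ own $d_i$ ordered *slots*. A *state* is a pair $(I,\mathcal S)$, where $I$ is a non-empty set of labels and $\mathcal S$ is a set of $|I|-1$ slots owned by members of $I$.

A *tree on this state* is a rooted tree with vertex set $I$ whose non-root vertices occupy the slots of $\mathcal S$ bijectively, each occupying a slot of its parent. A uniform tree on the full state, with labels forgotten, is $T=T_d$.

The leaves are the members of $I$ that own no slot of $\mathcal S$, so the state determines them. If $|I|\ge2$, deleting a given leaf $v$ is a bijection from trees on $(I,\mathcal S)$ to pairs consisting of a slot $s\in\mathcal S$ and a tree on $(I\setminus\{v\},\mathcal S\setminus\{s\})$. By induction, every state carries $(|I|-1)!$ trees. Hence the freed slot is uniform and, given this slot, the remaining tree is uniform. This proves the following.

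**Lemma 4.** *Delete leaves one at a time, choosing each as a function of the states seen so far. Call the freed slots $s_{n-1},\dots,s_1$, in this order. Then $(s_1,\dots,s_{n-1})$ is a uniform ordering of all slots. At any stopping time, given the states seen so far, the current tree is uniform on its state.*

For $1\le z\le n$, let $F(z)$ be the number of distinct owners of $s_1,\dots,s_{z-1}$. Put $L(z)=z-F(z)$ and $F(0)=L(0)=0$. Both functions are non-decreasing. When the tree has $z$ vertices, it has $L(z)$ leaves. For $J\le L(n)$ put
$$\rho_J=\max\{z:L(z)\le J\}.$$
The law of $F$ does not depend on the deletion rule. We use two rules.

**Pruning.** In each round, delete all vertices that were leaves at the start of that round. In the last round, delete the root. After $k$ rounds we obtain $T^{(k)}$, the set of vertices with a descendant $k$ generations above them. Writing $F^k$ for the $k$-th iterate,
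$$Z_k:=|T^{(k)}|=F^k(n),\qquad H+1=\min\{k:Z_k=0\}.\tag{1}$$

**Protecting $J$ leaves.** Fix $J$ leaves, delete other leaves for as long as possible, and then prune. The first phase ends at size $\rho_J$, with the subtree $S_J$ spanned by the root and the protected leaves. By symmetry, these leaves may be viewed as a uniform sample. We get
$$|S_J|=\rho_J,\qquad |S_J^{(k)}|=F^k(\rho_J).\tag{2}$$

By Lemma 4, under any rule the tree at size $\rho_J$ has the law of $S_J$, and it is uniform given its degrees. Call *chain* the maximal string of unary vertices directly below a non-unary vertex. Then:

**(U)** Given the degrees of $S_J$, the shape obtained by suppressing its unary vertices is uniform. Independently, the sizes of its at most $2J-1$ chains form a uniform weak composition of the number of unary vertices.

A union bound over pairs of slots gives, for integers $1\le z\le n$,
$$\mathbb P(\rho_1<z)=\mathbb P(L(z)>1)\le \frac{z^2}{2\tau^2}.\tag{3}$$
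Since $F$ is monotone and $F(z)=z-1$ for $1\le z\le\rho_1$, we also have $H+1\ge\rho_1$.

Finally, the cycle lemma says that exactly one rotation of any ordering of the labels is the lexicographic order of a tree. This gives:

**(C)** The lexicographic positions of any prescribed set of $j$ labels form a random rotation of a uniform $j$-subset of $\mathbb Z/n\mathbb Z$.

By the Glivenko–Cantelli theorem for sampling without replacement, the uniform measures on this set and on all vertices then agree on all lexicographic intervals up to an error that tends to $0$ in probability as $j\to\infty$, uniformly in $d$.

## 3. The height

All constants in this section are universal.

### 3.1 The deterministic map

Let $n_0$ be the number of leaves. Since $\sum_{d_i\ge1}(d_i-1)=n_0-1$, we have $1\le\sigma\le n_0$, and so $1\le\tau\le n$.

Put $\varphi(z)=z-G(z)$. The function $G$ is increasing and concave, $\varphi$ is increasing and convex, both vanish at $0$, and $\varphi'$ is concave. Hence $\varphi(z)/z$ is non-decreasing, while $G(z)/z$ and $\varphi(z)/z^2$ are non-increasing. Moreover
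$$\varphi(nt)=t+\sum_i\big(d_it-1+(1-t)^{d_i}\big).\tag{4}$$
By Taylor's formula, the $i$-th summand lies in $[0,d_i(d_i-1)t^2/2]$, and it is at least $d_i(d_i-1)t^2/3$ if $(d_i-1)t\le1$. Taking $t=1/\sigma$ gives $1/3\le\varphi(\tau)\le1$. Therefore
$$\frac{z}{3\tau}\le\varphi(z)\le\frac{z^2}{\tau^2}\qquad(\tau\le z\le n).\tag{5}$$

We also have
$$\tfrac14\min\{\varphi(z),G(z)\}\le\varphi(G(z))\le\min\{\varphi(z),G(z)\}.\tag{6}$$
The upper bound is clear. For the lower bound let $y=G(z)$. If $y\ge z/2$, then $\varphi(y)\ge\varphi(z)/4$. Otherwise $y\ge G(2y)\ge2y-4\varphi(y)$.

Define $U(z)=\min_{k\ge0}(k+G^k(z))$. This function is concave and non-decreasing, and $U(n)=h(d)$. The increments of $k\mapsto k+G^k(z)$ equal $1-\varphi(G^k(z))$, which is non-decreasing in $k$. Thus
$$U(z)=z\ \text{ if }\varphi(z)\le1,\qquad U(z)=1+U(G(z))\ \text{ if }\varphi(z)\ge1.$$
In particular $h(d)\ge U(\tau)=\tau$. Since $U(u)-U(G(u))\le1$ for every $u$, concavity gives
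$$0\le U(v)-U(u)\le\frac{v-u}{\varphi(u)}\qquad(0<u\le v\le n).\tag{7}$$

### 3.2 Comparing the two maps

For $x\ge1$ let $e_x(w)=x^{1/4}\max(x,w)^{3/4}$. Let $E_x$ be the event that
$$|F(z)-G(z)|\le\tfrac12\,e_x\big(\varphi(G(z))\big)\quad\text{for all }z\in\{0,\dots,n\}.$$

**Lemma 5.** $\mathbb P(E_x^c)\le Ce^{-cx}$.

*Proof.* Order the slots by independent uniform arrival times in $[0,1]$. Let $B(t)$ count the slots that have arrived by time $t$, let $\tilde F(t)$ count their distinct owners, and put $R=B-\tilde F$. These three processes are non-decreasing. With $y=nt$, their means are $y-t$, $G(y)$ and $\varphi(y)-t$.

We claim that each of them, at a fixed time, satisfies
$$\mathbb P(|X-\mathbb EX|\ge u)\le2\exp\big(-cu^2/(\mathbb EX+u)\big).\tag{8}$$
For $B$ and $\tilde F$ this is Chernoff's bound. The variable $R(t)$ is a sum of independent terms $Y=(\beta-1)_+$ with $\beta\sim\mathrm{Bin}(d_i,t)$. It suffices to show that $\log\mathbb Ee^{\lambda(Y-\mathbb EY)}\le C\lambda^2\mathbb EY$ for $|\lambda|\le1$.

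If $d_it\le1$, this follows from
$$\mathbb E[Y^2e^Y]\le\mathbb E[\beta(\beta-1)e^\beta]\le Cd_i(d_i-1)t^2\le 3C\,\mathbb EY.$$
If $d_it>1$, convexity in $t$ gives $\mathbb EY\ge d_it/4$. As $Y$ is a $1$-Lipschitz function of $\beta$, symmetrisation with an independent copy $\beta'$ gives
$$\mathbb Ee^{\lambda(Y-\mathbb EY)}\le\mathbb E\cosh\lambda(\beta-\beta')\le e^{C\lambda^2d_it}.$$
This proves (8).

For each process, apply (8) with $u=e_x(\mathbb EX)$ at the times when its mean is an integer, and at time $1$. The total failure probability is at most
$$C\sum_{j\ge0}e^{-c\sqrt{x\max(x,j)}}\le C'e^{-c'x}.$$
Outside this event, monotonicity gives $|X(t)-\mathbb EX(t)|\le Ce_x(\mathbb EX(t))$ for all $t$ and all three processes.

Given $z\ge1$, choose $t$ with $B(t)=z-1$, and let $y=nt$. Then $F(z)=\tilde F(t)$ and $L(z)=1+R(t)$, so
$$|z-y|\le Ce_x(y),\quad|F(z)-G(y)|\le Ce_x(G(y)),\quad|L(z)-\varphi(y)|\le Ce_x(\varphi(y)).$$
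Let $C_0$ be a large constant. If $z\le C_0x$, then $|F(z)-G(z)|\le C_0x$ trivially. Otherwise $y\in[z/2,2z]$ and $|y/z-1|\le C(x/z)^{1/4}$.

For $g\in\{G,\varphi\}$, the function $g$ increases, $g(z)/z^2$ does not increase, and $g(z)\le z$. Hence $g(y)\le4g(z)$ and
$$|g(y)-g(z)|\le Cg(z)(x/z)^{1/4}\le Ce_x(g(z)).$$
Since $|F-G|=|L-\varphi|$, we may use the better of the two resulting bounds. By (6), in all cases
$$|F(z)-G(z)|\le C_1e_x\big(\varphi(G(z))\big)$$
for some $C_1\ge1$. Replacing $x$ by $x/(2C_1)^4$ turns $C_1$ into $1/2$. Bounded values of $x$ are covered by enlarging $C$. ∎

On $E_x$, the upper bound in (6) gives
$$|F(z)-G(z)|\le\tfrac12\max(x,G(z)),\qquad|L(z)-\varphi(z)|\le\tfrac12\max(x,\varphi(z)).\tag{9}$$
Put $K=3x\tau$. By (5), $\varphi(z)\ge xz/K$ for $z\ge K$. So on $E_x$,
$$F(z)\le\Big(1-\frac1{6\tau}\Big)z\qquad(z\ge K).\tag{10}$$

Let $\kappa(y)=\min\{k:z_k\le y\}$ and $\hat\kappa(y)=\min\{k:F^k(n)\le y\}$.

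**Proposition 6.** *On $E_x$, for every $y\ge2K$,*
$$|\hat\kappa(y)-\kappa(y)|\le3+C\tau(K/y)^{1/4}.$$

*Proof.* We may assume $y<n$. Write $m=\hat\kappa(y)$ and $y_k=G(Z_k)$. If $y_k\ge K$, then $Z_{k+1}\in[y_k/2,3y_k/2]$ by (9). In that case (7) and the definition of $E_x$ give
$$|U(Z_{k+1})-U(y_k)|\le\frac{x^{1/4}\varphi(y_k)^{3/4}}{2\varphi(y_k/2)}\le2\Big(\frac K{y_k}\Big)^{1/4}\le3\Big(\frac K{Z_{k+1}}\Big)^{1/4}.\tag{11}$$

For $k\le m-1$ we have $U(Z_k)=1+U(y_k)$. For $k\le m-2$ we have $Z_{k+1}>2K$, which forces $y_k\ge K$ by (9). For these $k$, (10) also gives
$$Z_{k+1}\ge y\,\big(1-1/(6\tau)\big)^{-(m-2-k)}.$$
Summing (11) as a geometric series, we obtain
$$|U(n)-(m-1)-U(Z_{m-1})|\le C\tau(K/y)^{1/4}.$$

Next, $U(y)\le U(Z_{m-1})=1+U(y_{m-1})\le U(y)+3$. The last inequality is clear if $y_{m-1}\le y$. Otherwise it follows from (11) and $Z_m\le y$.

On the deterministic side, with $\kappa=\kappa(y)$, we have $U(n)=\kappa-1+U(z_{\kappa-1})$ and $U(y)\le U(z_{\kappa-1})\le U(y)+1$. Comparing the two expressions for $U(n)$ proves the claim. ∎

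### 3.3 Proof of Theorem 2

Take $y=2K=6x\tau$. Each pruning round removes at least one vertex, so $H+1\in[\hat\kappa(y),\hat\kappa(y)+y]$. Also
$$h(d)=\kappa(y)+U(z_{\kappa(y)})\in[\kappa(y),\kappa(y)+y].$$
By Proposition 6, $|H-h(d)|\le Cx\tau$ on $E_x$. Lemma 5 gives the tail bound, and hence $|\mathbb EH-h(d)|\le C\tau$.

We know that $h(d)\ge\tau$. By (3), $H+1\ge\lfloor\tau\rfloor$ with probability at least $1/2$. As $H\ge1$, this gives $\mathbb EH\ge c\tau$. The two-sided estimate follows. ∎

**Remark 7.** Leaving aside paths, the function $\psi^{\mathcal D}(l)$ of [5] is comparable to $\varphi(l\tau)$ on $[1,\sigma]$, by (4). So the upper bound on the height in [5] has order
$$\Lambda=\tau+\int_\tau^n \frac{dz}{\varphi(z)}.$$
Write $1/\varphi=G'/\varphi+\varphi'/\varphi$. The integral of $G'/\varphi$ over $[z_{k+1},z_k]$ is at most $1$. Also $\kappa(\tau)\le Ch(d)$, because each step of $(z_k)$ above $\tau$ has size at least $1/3$. Hence $\Lambda\le Ch(d)+\log(3n)$, and so $\mathbb EH\ge c\Lambda-C\log n$.

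## 4. Proof of Theorem 3

### Parts (i) and (ii)

GH tightness means tightness of the rescaled height and of the covering numbers at each rescaled radius. We first show that, for any random trees, it is equivalent to
$$Z_{\lfloor\varepsilon a\rfloor}/a\ \text{ is tight for every }\varepsilon>0.\tag{12}$$

On one hand, $H\le k+Z_k$. Taking every $k$-th vertex in the contour tour of $T^{(k)}$ shows that $1+2Z_k/k$ balls of radius $2k$ cover $T$.

On the other hand, each leaf of $T^{(k)}$ has a descendant $k$ generations above it, and these descendants are pairwise more than $2k$ apart. So covering numbers bound the number of leaves of $T^{(k)}$, and $Z_k$ is at most $H+1$ times that number. This proves the equivalence.

For $T_d$, both $(\star)$ and (12) imply $\tau=O(a)$. The first does so because $\tau\le h(d)\le k+z_k$. The second does so by (3) and $H+1\ge\rho_1$.

Condition $(\star)$ says that $\lim_{M\to\infty}\limsup\kappa(Ma)/a=0$. Condition (12) says the same of $\hat\kappa(Ma)/a$, in probability. When $\tau=O(a)$, Lemma 5 and Proposition 6 make these two statements equivalent. This proves (i).

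Now let $M>\varepsilon$. By (10), on $E_x\cap\{Z_{\lfloor\varepsilon a\rfloor}\le Ma\}$,
$$3x\tau\le\varepsilon a\quad\Longrightarrow\quad H\le2\varepsilon a+6\tau\log(M/\varepsilon)+1.\tag{13}$$
This proves (ii).

### Part (iii)

Contour convergence implies GHP convergence, which implies GH convergence, which implies $(\star)$ by (i). So assume $(\star)$ with $a=\tau$. Note that $n_0\ge\sigma\to\infty$. We write $Y_J\rightsquigarrow0$ if
$$\lim_{J\to\infty}\limsup\,\mathbb P(|Y_J|>\eta)=0\quad\text{for every }\eta>0.$$

**Step 1: for fixed $J$, the tree $S_J/\tau$ converges.** We use a Poisson limit of the type introduced by Camarri and Pitman [7]. Multiply the arrival times of Lemma 5 by $\sigma$. Different owners are independent, and the arrivals of a fixed owner $i$ converge to a Poisson process of rate $\theta_i$.

An owner $i>i_0$ has at least two arrivals by time $t$ with probability
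$$\big(1+O(td_{i_0}/\sigma)\big)\,\frac{d_i(d_i-1)t^2}{2\sigma^2}.$$
The expected number of such owners with at least three arrivals is $O(t^3d_{i_0}/\sigma)$. Letting $i_0\to\infty$ slowly, their second arrivals converge to an independent Poisson process of intensity $\theta_0^2\,t\,dt$, where $\theta_0^2=1-\sum_{i\ge1}\theta_i^2$. Finally, $B(t/\sigma)/\tau\to t$ in probability, locally uniformly.

Call an arrival a *repeat* if its owner has appeared before. In the limit, the repeats form an infinite, locally finite set. The index of the $J$-th repeat is $\rho_J$, and the first $J-1$ repeats determine the degrees at least $2$ in $S_J$. So these degrees and $\rho_J/\tau$ converge jointly in law. By (U), $S_J/\tau$ converges in law as a plane tree with edge lengths. The limit depends only on $\theta$.

**Step 2: the Hausdorff distance satisfies $d_H(T,S_J)/\tau\rightsquigarrow0$.** By (5) and (9), $L(\lceil M\tau\rceil)$ is tight for each $M$. Hence $\tau/\rho_J\rightsquigarrow0$. By (12), $m=\hat\kappa(\rho_J)$ then satisfies $m/\tau\rightsquigarrow0$.

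Fix $\varepsilon>0$ and let $k=\lfloor\varepsilon\tau\rfloor$. Monotonicity gives
$$0\le F^k(n)-F^k(\rho_J)\le F^k(n)-F^{k+m}(n)\le m\,L(F^k(n)),$$
and $L(F^k(n))$ is tight.

Now put $X=|T^{(k)}|$ and $X_J=|S_J^{(k)}|$. By (1) and (2), these have the laws of $F^k(n)$ and $F^k(\rho_J)$ respectively. Therefore
$$\lim_{J\to\infty}\limsup\,\mathbb E\big[e^{-X_J/\tau}-e^{-X/\tau}\big]=0.$$
Since $S_J^{(k)}\subset T^{(k)}$, we have $X_J\le X$. As $X/\tau$ is tight, it follows that $(X-X_J)/\tau\rightsquigarrow0$. Finally $d_H(T,S_J)\le k+X-X_J$, and $\varepsilon$ is arbitrary.

**Step 3: consecutive sampled leaves are close.** Let $v_1,\dots,v_J$ be the sampled leaves in lexicographic order, and let $v_0=v_{J+1}$ be the root. Put $\Gamma_J=\max_j\operatorname{dist}(v_j,v_{j+1})$. We show that $\Gamma_J/\tau\rightsquigarrow0$.

The path from $v_j\wedge v_{j+1}$ (excluded) up to $v_{j+1}$ is a run of consecutive vertices in the lexicographic order of $S_J$. It contains no leaf before its end. Apply (C) to $S_J$ given its degrees. All such runs have length at most $g$, except with probability at most $Je^{-g(J-1)/\rho_J}$. Mirror symmetry gives the same bound for the descending paths. Taking $g=\lceil3\rho_J\log J/J\rceil$, it suffices to prove
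$$\frac{\rho_J\log J}{J\tau}\rightsquigarrow0.\tag{14}$$

Fix $M\ge1$ and let $p=\varphi(M\tau)/(M\tau)$. Eventually $p\le1/2$, by (5). Since $G(z)\ge(1-p)z$ for $z\le M\tau$,
$$z_k\ge G^k(M\tau)\ge M\tau e^{-2pk}.$$
Take $k=\lfloor\varepsilon\tau\rfloor$. By $(\star)$ there is a constant $C_\varepsilon$, independent of $M$, such that
$$\liminf\varphi(M\tau)\ge\frac{M}{2\varepsilon}\log\frac M{C_\varepsilon}.\tag{15}$$
Given $\eta>0$, choose $\varepsilon=\eta/8$ and $M=\eta J/\log J$. For large $J$, the right side of (15) exceeds $3J$. On $E_J$, (9) then gives $L(\lceil M\tau\rceil)>J$, so $\rho_J\le M\tau$. This proves (14).

**Step 4: conclusion.** Let $p_j\in\{0,\dots,n-1\}$ be the lexicographic index of $v_j$ in $T$. The contour visits $v_j$ at time
$$u_j=\frac{2p_j-|v_j|}{2n-2}\qquad(1\le j\le J).$$
Put $u_0=0$ and $u_{J+1}=1$. Since $H/n\to0$ in probability, (C) gives $\max_j|u_j-j/(J+1)|\rightsquigarrow0$. It also shows that, for fixed $J$, the gaps between $u_1,\dots,u_J$ are bounded away from $0$ in probability.

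On $[u_j,u_{j+1}]$, the contour function stays within $\Gamma_J+d_H(T,S_J)$ of $|v_j|$. By Steps 2 and 3, $\mathcal C_T/\tau$ is therefore tight in $C[0,1]$.

Let $c_J$ interpolate linearly the values $|v_j|/\tau$ at the points $j/(J+1)$. Tightness and the estimate on the $u_j$ give $\|\mathcal C_T/\tau-c_J\|_\infty\rightsquigarrow0$. By Step 1, each $c_J$ converges in law, with a limit that depends only on $\theta$. So all subsequential limits of $\mathcal C_T/\tau$ coincide and depend only on $\theta$. ∎

**Remark 8.** Inequality (15) forces $\theta_0>0$ or $\sum_i\theta_i=\infty$. The Gromov–Prokhorov theorem of [5] then identifies the limit as the inhomogeneous continuum random tree with parameter $\theta$. We do not use this identification.

The integral condition of [5] forces $\log\sigma=o(\tau)$, whereas $(\star)$ does not. For example, take $m\to\infty$ internal vertices, all of degree $D\ge2$. Then $\tau\asymp\sqrt m$ and $z_1=m$, and (4) gives $\varphi(z)\ge z^2/(3\tau^2)$ for $z\le m$. Hence $z_{k+1}\le3\tau^2/k$, and $(\star)$ holds however fast $D$ grows.

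## 5. Theorem 1: (a) implies (b)

We show that the GH limit determines the limiting probability that three random leaves branch at a single vertex. This probability then gives a differential relation for the generating function of $\mu$.

Write $a=a_n$. Given its degrees, $T_n$ is uniform, so the preceding estimates apply conditionally, with random $\tau$.

Abraham and Delmas [1, Section 5] proved that, for every critical $\mu$ and every $A$ as above, $T_n$ converges locally to Kesten's infinite tree. Hence the height and the number of leaves of $T_n$ tend to infinity in probability. In particular $a\to\infty$.

**Step 1: $a/\tau$ is tight.** Otherwise, along a subsequence, $\mathbb P(\tau\le\delta_na)\ge\eta>0$ for some $\delta_n\to0$. Fix $\varepsilon>0$. By Lemma 5 and (12), we can choose $x$ and $M$ so that the event on which (13) holds has probability at least $1-\eta/2$. Then $\mathbb P(H\le3\varepsilon a)\ge\eta/2$ eventually. As $\varepsilon$ is arbitrary, the limit is a point with positive probability, contradicting (a).

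Combining this with (3), the inequality $\rho_3\ge\rho_1$ and (U), we obtain the following. For every $\eta>0$ there is $\delta>0$ such that, for large $n$,
$$\mathbb P\big(\text{every chain of }S_3\text{ has at least }\delta a+3\text{ vertices}\big)\ge1-\eta.\tag{16}$$

**Step 2: the probability of a star converges.** In a compact pointed metric space, let $|x|$ be the distance from $x$ to the root, and define
$$|x\wedge y|=\tfrac12\big(|x|+|y|-\operatorname{dist}(x,y)\big).$$
For a triple $(x_1,x_2,x_3)$ set
$$g=\min_{i\ne j}\big(|x_i|-|x_i\wedge x_j|\big),\qquad\Delta=\max_{i\ne j}|x_i\wedge x_j|-\min_{i\ne j}|x_i\wedge x_j|.$$
Call the triple a *star* if $\Delta=0$. Let $r$ be the maximum of $g$ over all triples, and let $D$ be the maximum of $\Delta$ over triples with $g=r$. For GH, $r$ is continuous and $D$ is upper semicontinuous, hence measurable.

Run the pruning rule on $T_n$, and let $S'$ be the tree at size $\rho_3$. It has the law of $S_3$. Let $\Delta_n$ be the value of $\Delta$ on its three leaves.

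Let $k$ be the first index with $Z_k\le\rho_3$. Monotonicity of $F$ gives $Z_k\ge F(\rho_3)=\rho_3-3$. So $T_n^{(k)}$ is $S'$ with at most three vertices removed.

Suppose that $S'$ satisfies the event in (16). Then $T_n^{(k)}$ has three leaves, the same branch points as $S'$, and pendant branches of length at least $\delta a$. Taking descendants $k$ generations above its leaves shows that $r(T_n)\ge k+\delta a$.

Conversely, consider any triple with $g>k$. Its $k$-th ancestors lie in $T_n^{(k)}$ and are pairwise incomparable for the ancestral order. They therefore lie on the three different pendant branches, so $\Delta=\Delta_n$ for this triple. We conclude that, with probability at least $1-\eta$, we have $D(T_n)=\Delta_n$ and
$$\Delta=D(T_n)\ \text{ for every triple with }g>r(T_n)-\delta a.\tag{17}$$

By Skorokhod's theorem, assume that $T_n/a$ converges almost surely to its limit $\mathcal T$. Approximate a triple attaining $D(\mathcal T)$ by triples in $T_n$. These eventually satisfy $g>r(T_n)-\delta a$, so (17) gives $D(T_n)/a\to D(\mathcal T)$ in probability.

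Hence $\Delta_n/a$ converges in law to $D(\mathcal T)$. By (16), $\mathbb P(0<\Delta_n<\delta a)\le\eta$ for large $n$. Therefore
$$\mathbb P(\text{three uniform leaves of }T_n\text{ form a star})\longrightarrow q:=\mathbb P(D(\mathcal T)=0).$$

**Step 3: $q<1$.** Suppose $q=1$, and sample $J$ leaves. With probability tending to $1$, all their triples are stars, so all pairs have the same last common ancestor. Take $\delta$ from (16) with $\eta=1/5$. For large $n$, each sampled leaf is at distance at least $\delta a$ from that ancestor with probability at least $3/4$.

Thus, with probability at least $1/2$, the tree contains $J/2$ points at mutual distances at least $2\delta a$. Since $\delta$ does not depend on $J$, this contradicts GH tightness.

**Step 4: from leaves to vertices with degree in $A$.** Call these vertices *$A$-vertices*. Let $\beta_n$ be the probability that three independent uniform $A$-vertices of $T_n$ have $\Delta>0$.

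In a tree, $\{\Delta>0\}$ is the disjoint union of $\{|x_1\wedge x_2|>|x_1\wedge x_3|\}$ and its two cyclic permutations. If two of the points are fixed, each of these events asks the third point to lie in a set of one of three kinds: the empty set, the descendants of a vertex, or the complement of such a set of descendants. These sets are lexicographic intervals or their complements.

By (C), the uniform measures on leaves and on $A$-vertices agree asymptotically, uniformly over intervals. Replacing one coordinate at a time gives
$$\beta_n\to1-q>0.\tag{18}$$

**Step 5: a differential relation.** Let $f$ be the generating function of $\mu$. For $0<w<1$ put
$$f_A(s)=\sum_{k\in A}\mu(k)s^k,\qquad f_w=f-(1-w)f_A,\qquad Y=\mathbb E\,w^{\zeta_A},$$
where the expectation is for the unconditioned tree. Decomposing at the root gives $Y=f_w(Y)$. Let $t=1-Y$ and $\psi(t)=f(1-t)-(1-t)$. Then $\psi(t)=(1-w)f_A(Y)$, and $t\downarrow0$ continuously as $w\uparrow1$.

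Give each tree the weight $\mathbb P(T)w^{\zeta_A(T)}$. An ancestral line of arbitrary length, together with the subtrees hanging from it, has total weight $Q=1/(1-f_w'(Y))$. Since $\psi(t)\le t\psi'(t)$,
$$1/Q=\psi'(t)+(1-w)f_A'(Y)=\psi'(t)+O(\psi(t))\sim\psi'(t)\to0.$$
Trees with one marked $A$-vertex have total weight $Y_1=Qwf_A(Y)\asymp Q$.

Now mark an ordered triple of $A$-vertices. Decompose the tree at the marks and at their common ancestors. Pairwise incomparable triples with $\Delta=0$ and with $\Delta>0$ have total weights, respectively,
$$N_s=Q\,f_w'''(Y)\,Y_1^3,\qquad N_b=3Q^2f_w''(Y)^2\,Y_1^3.$$

Every other triple spans a subtree with at most two leaves. Its decomposition has at most four ancestral lines and at most one factor $f''(Y)$, and the remaining factors are bounded. These triples therefore have total weight $N_c=O(Q^4f''(Y))$. Since $f''(Y)$ is bounded away from $0$, we get $N_c=o(N_b)$.

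By definition of the weights,
$$\sum_nn^3\mathbb P(\zeta_A=n)w^n=N_s+N_b+N_c,\qquad\sum_n\beta_nn^3\mathbb P(\zeta_A=n)w^n=N_b+O(N_c).$$
The first sum tends to infinity as $w\uparrow1$. By (18), the ratio of the second sum to the first tends to $1-q$. Hence $N_s/N_b\to q/(1-q)$.

Since $wf^{(j)}\le f_w^{(j)}\le f^{(j)}$, this says that $-\psi'\psi'''/(\psi'')^2\to3q/(1-q)$ as $t\downarrow0$. Equivalently,
$$\Big(\frac{\psi'}{\psi''}\Big)'(t)\longrightarrow\frac1{\alpha-1},\qquad\text{where }\alpha=\frac{2+q}{1+2q}\in(1,2].$$

By criticality, $\psi'/\psi''\to0$ at $0$. Integrating gives $t\psi''(t)/\psi'(t)\to\alpha-1$. So $\psi'$ is regularly varying at $0$ with index $\alpha-1$, and $\psi''(t)=f''(1-t)$ is regularly varying with index $\alpha-2$. By Karamata's Tauberian theorem [13, XIII.5], the function
$$V(u)=\sum_{k\le u}k(k-1)\mu(k)$$
is regularly varying at infinity with index $2-\alpha$. For a law on the non-negative integers with finite mean, this is equivalent to lying in the domain of attraction of an $\alpha$-stable law [13, XVII.5]. ∎

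## 6. Theorem 1: (b) implies convergence

Write $b=b_m$ and $a=m/b$. Both tend to infinity. The function $V$ is regularly varying with index $2-\alpha$, and $mV(b)/b^2$ has a finite positive limit [13, XVII.5].

Let $N=|T_n|$. The quantities $d_i,\sigma,\tau,\varphi,z_k,\kappa$ now refer to the degree sequence of $T_n$, ordered decreasingly. Constants may depend on $\mu$ and $A$.

**Step 1: the degrees.** Cut the i.i.d. sequence $(\xi_i)$ into blocks, ending a block at each term that lies in $A$. This device is used in [16, Section 6] for $A=\{0\}$; see also [20]. Let $W(j)$ be the sum of the $\xi_i-1$ over the first $j$ blocks.

Consider a multiset of $N$ degrees with sum $N-1$, of which $n$ lie in $A$. By the cycle lemma, a fraction $1/N$ of its orderings code a tree. A fraction $n/N$ of them end with a term in $A$. The ratio of these fractions does not depend on the multiset. Hence the multiset of degrees of $T_n$ has the law of the terms of the first $n$ blocks, conditioned on $W(n)=-1$.

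Without conditioning, $n$ blocks contain $(1+o(1))m$ terms, by the law of large numbers. The walk with steps $(\xi_i-1)/b$, run at speed $m$, converges jointly with its quadratic variation to the stable process $X$ and its quadratic variation [15, VI.6]. In particular $W(n)/b\Rightarrow X_1$.

Let $p_s$ be the density of $X_s$, and let $\ell$ be the lattice span of $W(1)$. Gnedenko's local limit theorem [14, Theorem 4.2.1] gives
$$b\,\mathbb P(W(n)=k)-\ell\,p_1(k/b)\to0,$$
uniformly over the lattice carrying $W(n)$. For admissible $n$, this lattice contains $-1$.

Fix $s<1$ and let $j=\lfloor sn\rfloor$. By the Markov property, the conditional law of the first $j$ blocks has, with respect to their unconditioned law, a density
$$\frac{p_{1-s}(-W(j)/b)}{p_1(0)}+o(1),\tag{19}$$
with a uniform error. In particular this density is bounded.

By exchangeability, the same estimate applies to the last $n-j$ blocks. Their contributions to $N/m$ and to $\sigma^2/b^2$ are therefore negligible as $s\uparrow1$. It follows that
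$$\big(N/m,\ \sigma/b,\ (d_i/b)_{i\ge1}\big)\Rightarrow\big(1,\ \sigma_\infty,\ (\gamma_i)_{i\ge1}\big).\tag{20}$$
Here $\sigma_\infty^2\in(0,\infty)$ is the quadratic variation of the bridge of $X$ of length $1$, and the $\gamma_i$ are its ranked jumps. This limit law depends only on $\alpha$.

**Step 2: condition $(\star)$.** Put
$$\Sigma(u)=\sum_{i\le n/2}\xi_i(\xi_i-1)\mathbf 1_{\{\xi_i\le u\}}.$$
Without conditioning, $\operatorname{Var}\Sigma(u)\le u^2\,\mathbb E\Sigma(u)$. This sum depends only on the first $\lfloor n/2\rfloor$ blocks. So Chebyshev's inequality and (19) give
$$\mathbb P\big(\Sigma(u)<nV(u)/5\ \big|\ W(n)=-1\big)\le\frac{Cu^2}{nV(u)}.$$

Fix a power of two $u_0$ with $V(u_0)>0$, and let $\delta>0$. Sum this bound over the powers of two $u\in[u_0,\delta b]$. A dyadic sum of a regularly varying function of positive index is comparable to its last term. So the total is at most $C\delta^\alpha$ for large $n$.

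Outside this event, (4) gives, for all these $u$,
$$\varphi(N/u)\ge\frac{nV(u)}{15u^2}.$$
Assume also that $N\le2m$, which holds with probability tending to $1$. Then $(z_k)$ spends $O(1)$ steps above $N/u_0$. The number of steps it spends in $(N/u,2N/u]$ is at most
$$1+\frac{N/u}{\varphi(N/u)}\le\frac{Cu}{V(u)},$$
where we used $V(u)\le u$. Since $\alpha>1$, summing over $u$ gives, for large $n$,
$$\kappa(4a/\delta)\le\frac{C\delta b}{V(\delta b)}\le C'\delta^{\alpha-1}a.$$
As $\delta$ is arbitrary, $z_{\lfloor\varepsilon a\rfloor}/a$ is tight for every $\varepsilon>0$.

**Step 3: conclusion.** Every subsequence has a further subsequence along which (20) holds jointly with convergence in law of $(z_{\lfloor a/j\rfloor}/a)_{j\ge1}$. By Skorokhod's theorem, we may assume that this convergence is almost sure.

Then $\tau/a\to1/\sigma_\infty$. Almost surely, the degree sequences satisfy $(\star)$ at scale $\tau$ and the hypotheses of Theorem 3(iii), with $\theta_i=\gamma_i/\sigma_\infty$. Applying that theorem conditionally on the degrees shows that $\mathcal C_{T_n}/a$ converges in law.

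The limit law is determined by the law in (20). It therefore depends only on $\alpha$, and not on $\mu$, $A$ or the subsequence. For $A=\mathbb N$ and an aperiodic $\mu$, Duquesne's theorem [10, Theorem 3.1] identifies it as the law of $H^{\rm exc}$.

This proves the stated convergence. Since $H^{\rm exc}$ is almost surely not identically zero, (a) follows. ∎
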